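\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\blacksquare$\bigskip}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}

\title{Coupled Monopoles, Resolvents, and Stable Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

In 1995, Okonek and Teleman [OT] extended Witten's description [W] of
monopoles on a K\"ahler surface to bundles of higher rank. This note gives an
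elementary proof of their theorem, including the existence theorem for
vortices on which it rests.

Let $(X,g)$ be a compact connected K\"ahler surface. Give it the canonical
${\rm Spin}^c$-structure, with spinor bundles $\Sigma^\pm$ and the Chern
connection $c$ on $K_X^\vee$. Let $E$ be a Hermitian bundle of rank $r$. The
coupled Seiberg-Witten equations for a unitary connection $A$ on $E$ and a
spinor $\Psi\in A^0(\Sigma^+\otimes E)$ are
\[
D_{A,c}\Psi=0,\qquad \Gamma(F^+_{A,c})=(\Psi\bar\Psi)_0. \tag{$SW$}
\]
Here $D_{A,c}$ is the Dirac operator, $F_{A,c}=F_A+\frac12F_c$, $\Gamma$ is
Clifford multiplication, and $(\ )_0$ removes the trace over $\Sigma^+$. A
solution is \emph{irreducible} if its stabilizer in the gauge group $U(E)$ is
trivial.

A pair $(\EE,\ph)$, consisting of a holomorphic bundle of rank $r$ and a
holomorphic section $\ph\neq0$, is \emph{$\lambda$-stable} if
$\mu_g(\EE)<\lambda$ and every reflexive subsheaf $\FF$ with $0<\rk\FF<r$
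satisfies
\[
\mu_g(\FF)<\lambda,\qquad\text{and also}\quad \mu_g(\EE/\FF)>\lambda\ \text{ if }\
\ph\in H^0(\FF).
\]
We prove the main result of [OT] in its precise form, which is Theorem 4.2 there.

\begin{thm}\label{main}
Suppose $\deg_g(\Sigma^+\otimes E)<0$, and put $\lambda=\frac12\mu_g(K_X)$.
The moduli space $\WW$ of irreducible solutions of $(SW)$ is isomorphic, as a
real analytic space, to the moduli space $\MM^g_X(E,\lambda)$ of
$\lambda$-stable pairs of type $E$.
\end{thm}

Neither space is assumed to be reduced. Reducible solutions, which are left out
of the moduli spaces in [OT, \S4] as well, are described in Remark \ref{red}.

The difficulty is to solve a vortex equation on a given stable pair. In [OT]
this is done by adapting Bradlow's minimization of a Donaldson functional [B],
which uses Simpson's method of estimating that functional [S]. Other routes are
dimensional reduction to the Hermitian-Einstein problem on $X\times\mathbb P^1$
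[G] (see [BG] for vortices with non-constant parameter), and the continuity
method of Uhlenbeck and Yau with its perturbation $\eps\log h$ [UY], [LT1],
[LT2]. On a general K\"ahler manifold these proofs depend on the theorem of [UY]
that weakly holomorphic subbundles are coherent subsheaves. Popovici's simpler
proof of that theorem [P] depends in turn on Shiffman's theorem on separately
meromorphic functions [Sh].

We keep the outline of [UY]: perturb the equation, and obtain a destabilizing
subsheaf from the kernel of a normalized limit of metrics. Both of the hard steps
are replaced by short arguments.

First, we perturb by $\eps(h-h^{-1})$ and test the equation against the
resolvent $M(M+h)^{-1}$. One integration by parts gives an identity
(Lemma \ref{id}) which does nearly all the work. For $M\to0$ it leads to the
first stability inequality, for $M\to\infty$ to the second, and for $M=1$ to
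uniqueness. We need no functional, no flow and no filtration, and we never
differentiate a logarithm or a fractional power of $h$. A non-constant
parameter requires no extra argument.

Second, we prove the coherence theorem on surfaces directly, by a Neumann series
on discs followed by Lagrange interpolation. Shiffman's theorem is not used.

Besides textbook material (Sobolev spaces, linear elliptic theory, slices,
coherent sheaves, the Dirac operator of a K\"ahler surface), we quote only the
three classical facts stated at the beginning of Section 1.

Several ingredients are borrowed. Equations with a term linear in $h^{-1}$ are
studied by Wang, Yang and Yau [WYY]. For such an equation Xiong, Yang and Yau
[XYY] derive an upper bound for $h$ from a one-sided degree condition, using the
powers $h^\sigma$ and the coherence theorem of [UY]. Slicing and then using
separate analyticity is the strategy of [UY] and [P]. Lemma \ref{disc} is a
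variant of the Carleman-Bers-Vekua similarity principle, and the interpolation
argument is the classical one of Bernstein and Siciak [Si]. The way of starting
the continuity method, and the comparison of slices in Section 4, follow [LT1].
The gradient bound in Lemma \ref{cpt} and its proof by rescaling are known; see
[D], [BS], [JW]. Identity (\ref{dec}) is familiar in rank one [M].

\section{Subsheaves and weakly holomorphic projections}

Let $\omega$ be the K\"ahler form and $\Lambda$ the contraction with $\omega$.
We integrate functions against $\omega^2/2$, write $\|\ \|$ for the $L^2$-norm,
and put $\deg_g\FF=\int c_1(\FF)\wedge\omega$. The disc $\{|z|<\rho\}$ is
denoted by $D_\rho$. We use the following facts.

\medskip\noindent
(A) \emph{The Chern-Weil formula} ([K, V.8], [S, Lemma 3.2]). A saturated
subsheaf $\FF$ of a Hermitian holomorphic bundle on $X$ with curvature $F$ is a
subbundle outside a finite set, and the orthogonal projection $\Pi$ onto it satisfies
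\[
2\pi\deg_g\FF=\int_X\Tr(\Pi\, i\Lambda F)-\|\db\Pi\|^2 .
\]
(B) \emph{Levi's extension theorem} [L]. Let $D''\subset D'$ be discs. Every
meromorphic function on the Hartogs figure
$(\{\rho/2<|z|<\rho\}\times D')\cup(D_\rho\times D'')$ extends meromorphically
to $D_\rho\times D'$.

\medskip\noindent
(C) \emph{A consequence of Vitali's covering lemma} [EG, 2.4.3]. If
$e\in L^1_{loc}(\mathbb R^4)$, then $\rho^{-2}\int_{B_\rho(x)}|e|\to0$ as
$\rho\to0$, for all $x$ outside a set of 2-dimensional Hausdorff measure zero.
\medskip

By a \emph{weak subbundle} of a holomorphic bundle we mean an endomorphism
$\Pi\in L^\infty\cap L^2_1$ with
\[
\Pi^2=\Pi,\qquad \Pi\,\db\Pi=\db\Pi .
\]
Its rank $k=\Tr\Pi$ is an integer-valued $L^2_1$ function, hence constant on a
connected base. Call a point \emph{regular} if near it $\im\Pi$ agrees almost
everywhere (a.e.) with a holomorphic subbundle. In a holomorphic frame $\Pi$ is
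a matrix function. Let $\Pi_0$ be the constant projection of
$\C^k\oplus\C^{r-k}$ onto $\C^k$.

Suppose that the base is open in $\C^n$, and that at a point $x$
\begin{equation}\label{dens}
\rho^{2-2n}\int_{B_\rho(x)}|d\Pi|^2\longrightarrow0\qquad(\rho\to0).
\end{equation}
By Poincar\'e's inequality, a sequence of rescalings $\Pi(x+\rho\,\cdot)$
converges in $L^2_1(D_2^n)$ to a constant idempotent. So after rescaling and a
constant change of frame, \emph{$\Pi$ is as close to $\Pi_0$ in $L^2_1(D_2^n)$
as we wish}.

\begin{lem}\label{disc}
There is an $\eta>0$ with the following property. If $\Pi$ is a weak subbundle
of rank $k$ on $D_2$ and $\|\Pi-\Pi_0\|_{L^2_1}<\eta$, then on $D_1$ its image
is a.e.\ the graph of a holomorphic map
$u:D_1\to{\rm Hom}(\C^k,\C^{r-k})$ with $|u|\le1$.
Consequently, for any weak subbundle on a disc, all points are regular.
\end{lem}
\pf Put $a=\partial\Pi/\partial\bar z$. The Cauchy transform $\mathcal C$, a
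right inverse of $\partial/\partial\bar z$, is bounded from $L^{4/3}(D_2)$ to
$L^4(D_2)$. Hence $s\mapsto\mathcal C(as)$ has norm $O(\eta)$ on $L^4$, and a
Neumann series gives a matrix function $s=1-\mathcal C(as)$ with
$\|s-1\|_{L^4}=O(\eta)$. By the product rule, justified by mollifying $s$,
\[
\frac{\partial}{\partial\bar z}(\Pi s)=as-\Pi as=0 .
\]
So $\Pi s$ is holomorphic. It is $O(\eta)$-close to $\Pi_0$ in $L^1(D_2)$, hence
uniformly on $D_1$. For small $\eta$ its first $k$ columns therefore span
$\im\Pi$ a.e., and their span is a graph as claimed. The last assertion follows
because (\ref{dens}) always holds for $n=1$.
\eop

\begin{lem}\label{bidisc}
For $n=2$, every point satisfying (\ref{dens}) is regular.
\end{lem}
\pf Almost all slices $\Pi(z,\cdot)$ and $\Pi(\cdot,w)$ are weak subbundles.
Take $\Pi$ close to $\Pi_0$ in $L^2_1(D_2^2)$. By Fubini's theorem there are sets
$V,W\subset D_1$, with complements of area less than $1/25$, such that the
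slices with $z\in V$ or $w\in W$ are $\eta$-close to $\Pi_0$. Lemma \ref{disc}
represents them by maps $u(z,\cdot)$, $z\in V$, and $v(\cdot,w)$, $w\in W$,
which are holomorphic on $D_1$ and bounded by 1. We have $u=v$ a.e.\ on
$V\times W$. After removing a null set from $V$, we have
$u(z,\cdot)=v(z,\cdot)$ a.e.\ on $W$ for \emph{every} $z\in V$.

The set $V\cap D_{1/5}$ has area greater than $2/25$, so its projection to the
real axis has measure greater than $1/5$. For each $N\ge1$ it therefore contains
points $z_0,\dots,z_N$ with $|z_j-z_l|\ge|j-l|/(5N)$. The function
\[
U_N(z,w)=\sum_{j=0}^N u(z_j,w)\prod_{l\ne j}\frac{z-z_l}{z_j-z_l}
\]
is holomorphic on $D_{1/5}\times D_1$, and there
\[
|U_N|\le\sum_j\frac{(2N)^N}{j!\,(N-j)!}=\frac{(4N)^N}{N!}\le(4e)^N\le11^N .
\]
For almost every $w\in W$, the polynomial $U_N(\cdot,w)$ interpolates
$v(\cdot,w)$. Hermite's remainder formula, on circles of radius tending to 1,
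then gives for $z\in D_{1/5}$
\[
|v(z,w)-U_N(z,w)|=\left|\frac1{2\pi}\oint\prod_{l}\frac{z-z_l}{\zeta-z_l}\;
\frac{v(\zeta,w)\,d\zeta}{\zeta-z}\right|\le\frac54\,2^{-N-1}\le2^{-N}.
\]
So $|U_{N+1}-U_N|$ is at most $12\cdot11^N$ everywhere, and at most
$12\cdot2^{-N}$ for almost every $w\in W$. Its logarithm is subharmonic in $w$,
and $W$ fills more than $4/5$ of any disc of radius $1/2$ in $D_1$. Averaging
over such discs, we get
\[
|U_{N+1}-U_N|\le12\,(11/16)^{N/5}\qquad\text{on }D_{1/5}\times D_{1/2}.
\]
Thus $U_N$ converges on this bidisc to a holomorphic map $U$, whose graph is
$\im\Pi$ a.e.\ on $D_{1/5}\times(W\cap D_{1/2})$. For almost every $z$, the
graph of $U(z,\cdot)$ and $\im\Pi(z,\cdot)$ are holomorphic subbundles over
$D_{1/2}$ (Lemma \ref{disc}) which agree on a set of positive measure. Hence
they coincide.
\eop

\begin{prop}[Uhlenbeck-Yau]\label{coh}
Let $\Pi$ be a weak subbundle of a holomorphic bundle $\EE$ on $X$. The local
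holomorphic sections $e$ with $\Pi e=e$ a.e.\ form a saturated coherent subsheaf,
whose fibre is $\im\Pi$ a.e.
\end{prop}
\pf The set $Z$ of non-regular points is closed, and it has 2-dimensional
measure zero by (C) and Lemma \ref{bidisc}. Take coordinates centred at any
point. The projection $\C^2\setminus0\to\mathbb P^1$ is locally Lipschitz, so
some line through $0$, say $w=0$, misses $Z\setminus0$. Then $Z$ misses
$\{\rho/2\le|z|\le\rho\}\times D'$ for a small $\rho$ and a small disc
$D'\ni0$. It also misses $\bar D_\rho\times O$ for an open set $O\subset D'$ of
full measure. The set
\[
\Omega=(\{\rho/2<|z|<\rho\}\times D')\cup(D_\rho\times O)
\]
is connected, has full measure in $D_\rho\times D'$, and contains a Hartogs
figure. Over $\Omega$ the image of $\Pi$ is a holomorphic subbundle. After
reordering the frame, it is the graph of a meromorphic matrix $u$. By (B), $u$
extends to $D_\rho\times D'$. If $b$ is a local common denominator of its
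entries, our sheaf is the kernel of the holomorphic map
$\mathcal O^k\oplus\mathcal O^{r-k}\to\mathcal O^{r-k}$,
$(e',e'')\mapsto be''-(bu)e'$. All the assertions follow.
\eop

\section{From monopoles to vortices}

We have $\Sigma^+=\Lambda^{00}\oplus\Lambda^{02}$ and
$D_{A,c}=\sqrt2(\db_A+\db_A^*)$, and for a 2-form $F$ the endomorphism
$\Gamma(F^+)$ sends $1\in\Lambda^{00}$ to $-i\Lambda F+2F^{02}$ ([H], [M]).
Write $\Psi=\ph+\alpha$ with $\ph\in A^0(E)$ and $\alpha\in A^{02}(E)$, and put
\[
\tau=-\tfrac i2\Lambda F_c,\qquad
m(A,\ph)=i\Lambda F_A+\tfrac12\ph\ph^*-\tau .
\]
All we need to know about the real function $\tau$ is that
$\int_X\tau=2\pi\lambda$.

Both sides of the curvature equation in $(SW)$ are Hermitian $2\times2$ block
matrices whose diagonal blocks add up to zero. They are determined by their
first columns, so $(SW)$ is the vanishing of
\[
e_1=\db_A\ph+\db_A^*\alpha,\qquad e_2=F_A^{02}-\tfrac12\alpha\ph^*,\qquad
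e_3=m(A,\ph)-\tfrac12\alpha\alpha^* .
\]
We call $(A,\ph)$ a \emph{vortex} if $\db_A\ph$, $F_A^{02}$ and $m(A,\ph)$ vanish.

Complete the configuration space in $L^2_l$, and the gauge groups in
$L^2_{l+1}$, for a large $l$. Recall that two analytic maps define the same
analytic zero space if, locally, each is obtained from the other by applying an
analytic family of bounded linear operators.

\begin{prop}\label{decouple}
If $\deg_g(\Sigma^+\otimes E)<0$, then $(SW)$ defines the same analytic space as
the equations $\alpha=0$, $\db_A\ph=0$, $F^{02}_A=0$, $m(A,\ph)=0$.
\end{prop}
\pf Since $\db_A^2=F_A^{02}$, every configuration satisfies
\begin{equation}\label{dec}
\db_Ae_1-e_2\ph=R\alpha,\qquad R:=\db_A\db_A^*+\tfrac12|\ph|^2 .
\end{equation}
Consider a solution. Integrating $\Tr e_3$ gives
$\|\ph\|^2-\|\alpha\|^2=-2\pi\deg_g(\Sigma^+\otimes E)>0$, so $\ph\neq0$.
Pairing (\ref{dec}) with $\alpha$ gives $\db_A^*\alpha=0$ and
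$|\ph||\alpha|=0$. Hence $F_A^{02}=0$ and $\db_A\ph=0$. Being holomorphic,
$\ph$ is non-zero on a dense set. The self-adjoint elliptic operator $R$ on
$A^{02}(E)$ is therefore injective, so $R:L^2_l\to L^2_{l-2}$ is invertible.

It stays invertible at nearby configurations, where
$\alpha=R^{-1}(\db_Ae_1-e_2\ph)$. Adding the equation $\alpha=0$ thus leaves the
analytic space unchanged. Modulo $\alpha$, the $e_j$ are the vortex equations.
\eop

\section{The vortex equation and stable pairs}

Identify a unitary connection $A$ with its semiconnection $\db_A$. The complex
gauge group $GL(E)$ acts on pairs $x=(\db_A,\ph)$ by
$fx=(f\db_Af^{-1},f\ph)$, and $x$ is \emph{simple} if its stabilizer is trivial.

Fix a holomorphic pair $x=(\EE,\ph)$ and a background metric $(\ ,\ )$, with
Chern connection $\partial+\db$. Norms and adjoints refer to this metric. Any
other metric has the form $(h\,\cdot,\cdot)$ for a positive Hermitian
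endomorphism $h$. Let $F_h$ be its curvature, and put $T_h=i\Lambda F_h-\tau$
and $T=T_1$. Then
\begin{equation}\label{change}
T_h=T+i\Lambda\db(h^{-1}\partial h),\qquad
m(fx)=f\left(T_h+\tfrac12\ph\ph^*h\right)f^{-1}\quad\text{if }h=f^*f .
\end{equation}
For a saturated subsheaf $\FF$ with orthogonal projection $\Pi$, fact (A) reads
\begin{equation}\label{cw}
\delta(\FF):=2\pi(\deg_g\FF-\lambda\rk\FF)=\int_X\Tr(\Pi T)-\|\db\Pi\|^2 .
\end{equation}
Saturated subsheaves of $\EE$ are reflexive, and saturation does not decrease the
degree. So $x$ is $\lambda$-stable if and only if

\medskip
(S1) \ $\delta(\FF)<0$ for all saturated $\FF\neq0$;

(S2) \ $\delta(\FF)<\delta(\EE)$ for all saturated $\FF\ne\EE$ with
$\ph\in H^0(\FF)$.
\medskip

\noindent These two conditions force $\ph\ne0$: take $\FF=\EE$ in the first and
$\FF=0$ in the second.

\begin{lem}\label{id}
i) For a constant $M>0$ put
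\[
p=M(M+h)^{-1},\qquad \beta=p^{-1/2}\,(\db p)\,(1-p)^{-1/2}.
\]
Then $0<p<1$, and for every constant $\kappa$
\[
\|\beta\|^2=\int_X\Tr\big((p-\kappa)(T-T_h)\big).
\]
ii) With $P=i\Lambda\db\partial=\frac12d^*d$ on functions,
$P\Tr h^{\pm1}\le\pm\Tr\big(h^{\pm1}(T_h-T)\big)$.
\end{lem}
\pf For any endomorphism $a$, (\ref{change}) and the product rule give
\[
\Tr\big(a(T_h-T)\big)=i\Lambda\db\Tr(ah^{-1}\partial h)
-i\Lambda\Tr(\db a\wedge h^{-1}\partial h).
\]
Also $-i\Lambda\Tr(\xi\wedge\xi^*)=|\xi|^2$ for $\xi\in A^{01}(\End E)$.

Take $a=p-\kappa$. From $h=M(p^{-1}-1)$ we get
$h^{-1}\partial h=-(1-p)^{-1}(\partial p)p^{-1}$. So the second term on the
right, with its sign, is $-|\beta|^2$. The first integrates to zero because
$d\omega=0$. This proves i).

For $a=h$ the right side is $P\Tr h+|(\db h)h^{-1/2}|^2$. For $a=-h^{-1}$ it is
$P\Tr h^{-1}+|h^{-1/2}(\db h)h^{-1}|^2$. This proves ii).
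\eop

Geometrically, i) is the Chern-Weil formula for the diagonal in
$(\EE,1)\oplus(\EE,h/M)$, and $\beta$ is its second fundamental form.

\begin{prop}\label{easy}
Let $x$ be a vortex.\\
i) Every vortex in the $GL(E)$-orbit of $x$ lies in its $U(E)$-orbit.\\
ii) If $x$ is irreducible, it is simple.\\
iii) $x$ is irreducible if and only if it is $\lambda$-stable.
\end{prop}
\pf Let $fx$ be a vortex and $h=f^*f$. Then $T-T_h=\frac12\ph\ph^*(h-1)$.
Lemma \ref{id} with $M=1$ and $\kappa=\frac12$ gives
\[
\|\beta\|^2=-\tfrac14\|(1+h)^{-1/2}(h-1)\ph\|^2 .
\]
So $h\ph=\ph$ and $\db h=0$; being Hermitian, $h$ is parallel. Hence $h^{1/2}$
fixes $x$, and $fx=(fh^{-1/2})x$ with $fh^{-1/2}$ unitary. This proves i). The
unitary transformations $e^{it(h-1)}$ also fix $x$. If $x$ is irreducible, then
$h=1$, so $f$ is unitary. Applying this to an $f$ with $fx=x$ gives ii).

For a vortex, (\ref{cw}) becomes
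$\delta(\FF)=-\frac12\|\Pi\ph\|^2-\|\db\Pi\|^2$. If $\db\Pi=0$ outside a finite
set, $\Pi$ extends to a parallel projection by Hartogs' theorem. So (S1) fails
exactly when some parallel orthogonal projection $\Pi\neq0$ kills $\ph$, and
(S2) fails exactly when some parallel orthogonal projection $\Pi\ne1$ fixes
$\ph$. In these cases $1-2\Pi$, respectively $2\Pi-1$, is a non-trivial element
of the stabilizer. Conversely, if $f\ne1$ is unitary and fixes $x$, then the
projection onto $\ker(f-1)$ violates (S2).
\eop

It remains to find a vortex in the orbit of a stable pair. For $0\le\eps\le1$
consider the equation
\[
T_h+\tfrac12\ph\ph^*h+\eps(h-h^{-1})=0 . \tag{$V_\eps$}
\]
Constants $C$ below depend on the pair and the background metric, but not on
$\eps$, $h$ or $M$.

\begin{prop}\label{c0}
If $x$ is $\lambda$-stable, all solutions of $(V_\eps)$, $0\le\eps\le1$, satisfy
$C^{-1}\le h\le C$.
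\end{prop}
\pf Insert $T-T_h=T+\frac12\ph\ph^*h+\eps(h-h^{-1})$ into Lemma \ref{id}, and
discard terms of favourable sign. Part ii) gives
$P\Tr h^{\pm1}\le C(1+\Tr h^{\pm1})$. By the mean value inequality for
subsolutions [GT, Theorem 9.20],
\begin{equation}\label{mean}
\sup\Tr h^{\pm1}\le C\Big(1+\int_X\Tr h^{\pm1}\Big).
\end{equation}
In part i) take $\kappa=0$ and $\kappa=1$. Since $hp\le M$,
$h^{-1}(1-p)\le M^{-1}$ and $h(1-p)\ge M(1-p)^2$, we get
\begin{align}
\|\beta\|^2&\le\int_X\Tr(pT)+CM,\label{small}\\
\|\beta\|^2+\tfrac M2\|(1-p)\ph\|^2&\le\int_X\Tr(pT)-\delta(\EE)+C/M .\label{large}
\end{align}
Use the first inequality for $M\le1$ and the second for $M\ge1$. It follows that
$\beta$ is bounded in $L^2$. As $|\partial p|=|\db p|\le|\beta|$, the
resolvents $p$ are bounded in $L^2_1$, uniformly in $M$, $h$ and $\eps$.

Suppose that for one of the two signs there are solutions $h_j$ with
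$N_j=\sup\Tr h_j^{\pm1}\to\infty$. Put $q_j=h_j^{\pm1}/N_j$, so that
$0<q_j\le1$. For $\theta>0$ and $M=(\theta N_j)^{\pm1}$, the endomorphism
$\theta(\theta+q_j)^{-1}$ equals $p$ for the sign $+$, and $1-p$ for the sign
$-$. Taking $\theta=1$ and using Rellich's theorem, we may assume that
$q_j\to q$ a.e. By (\ref{mean}), $\int_X\Tr q>0$.

If first $j\to\infty$ and then $\theta\to0$, the endomorphism
$\theta(\theta+q_j)^{-1}$ converges in $L^2$ to the orthogonal projection onto
$\ker q$. Choose $\theta_j\to0$ so slowly that this convergence persists and
$\theta_jN_j\to\infty$. Along a subsequence, the corresponding $p_j$ converge
a.e.\ to an orthogonal projection $\Pi$, and
\[
M_j\to\infty,\ \ \Pi\ne1\quad\text{for the sign }+,\qquad\quad
M_j\to0,\ \ \Pi\ne0\quad\text{for the sign }-.
\]
We may also assume that $\beta_j$ converges weakly in $L^2$ to some
$\beta_\infty$. In $\db p_j=p_j^{1/2}\beta_j(1-p_j)^{1/2}$ the outer factors are
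bounded and converge a.e., so
\[
\db\Pi=\Pi\beta_\infty(1-\Pi),\qquad\|\db\Pi\|\le\liminf\|\beta_j\| .
\]
Thus $\Pi$ is a weak subbundle. Let $\FF$ be the subsheaf given by Proposition
\ref{coh}. For the sign $-$, (\ref{small}) and (\ref{cw}) give
$\delta(\FF)\ge0$, contradicting (S1). For the sign $+$, (\ref{large}) gives
$\Pi\ph=\ph$ and $\delta(\FF)\ge\delta(\EE)$, contradicting (S2).
\eop

\begin{lem}\label{cpt}
A family of solutions of $(V_\eps)$, $0\le\eps\le1$, with $C^{-1}\le h\le C$ is
bounded in $\mathcal C^\infty$.
\end{lem}
\pf In a holomorphic frame, the matrix $H$ of the metric $(h\,\cdot,\cdot)$
satisfies $\Lambda\db(H^{-1}\partial H)=O(1)$. It suffices to bound the first
derivatives, because $L^q$ and Schauder estimates applied to $(V_\eps)$ then
bound the others.

Suppose that $\max|\nabla h_j|\to\infty$. Rescale coordinates about a maximum
point so that the maximum becomes 1. By the $L^q$ estimates, a subsequence of the
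rescaled matrices converges in $\mathcal C^1_{loc}(\C^2)$. The limit $H$ is
smooth and non-constant, $H$ and $H^{-1}$ are bounded, and
$\sum_a\partial_{\bar a}(H^{-1}\partial_aH)=0$.

Taking the trace shows that $\log\det H$ is harmonic, hence constant. Moreover
\[
\textstyle\sum_a\partial_{\bar a}\partial_aH=\sum_a(\partial_aH)^*H^{-1}\partial_aH\ge0 .
\]
So the averages of $H$ over the balls $B_\rho(z)$ increase to a matrix
$H_\infty\ge H(z)$ as $\rho\to\infty$. Since $H$ is bounded, $H_\infty$ does not
depend on $z$. The averages of $\Tr(H_\infty-H)\ge0$ tend to zero, so $H_\infty$
is a limit of values of $H$, and $\det H_\infty=\det H$. Together with
$0<H\le H_\infty$ this forces $H\equiv H_\infty$, a contradiction.
\eop

We also need the linearization of $m$. For Hermitian $s$, the path
$e^{ts}(A,\ph)$ has velocity $(\partial_As-\db_As,\ s\ph)$ at $t=0$. By the
K\"ahler identities,
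\begin{equation}\label{lin}
\frac d{dt}\Big|_{t=0}m\big(e^{ts}(A,\ph)\big)=Ls:=d_A^*d_As+\tfrac12(s\ph\ph^*+\ph\ph^*s).
\end{equation}
The operator $L$ is elliptic and self-adjoint on Hermitian endomorphisms, and
$\langle Ls,s\rangle=\|d_As\|^2+\|s\ph\|^2$.

\begin{thm}\label{exist}
Every $\lambda$-stable pair of type $E$ is isomorphic to a vortex.
\end{thm}
\pf Any two Hermitian metrics on $E$ are isometric. By (\ref{change}) it is
therefore enough to solve $(V_0)$ for a background metric of our choice. Take
any metric $k$, and let $m_k$ be the endomorphism $m(x)$ computed with $k$. Since
$t\mapsto t-t^{-1}$ is a diffeomorphism $(0,\infty)\to\mathbb R$, there is a
smooth positive $k$-Hermitian $h_1$ with $h_1-h_1^{-1}=-m_k$. With
$k(h_1^{-1}\cdot,\cdot)$ as background metric, $h_1$ solves $(V_1)$.

By Proposition \ref{c0} and Lemma \ref{cpt}, the set of $\eps\in[0,1]$ for which
$(V_\eps)$ is solvable is closed. Let $\eps_0$ be its minimum, and $h=f^*f$ a
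solution of $(V_{\eps_0})$. For Hermitian $s$, the equation $(V_\eps)$ for
$f^*e^{2s}f$ reads
\[
m(e^sfx)+\eps(G_s-G_s^{-1})=0,\qquad G_s=e^sff^*e^s .
\]
Its derivative in $s$ at $(s,\eps)=(0,\eps_0)$ is $Ls+\eps_0(Qs+sQ)$, where $L$
is taken at $fx$ and $Q=G_0+G_0^{-1}>0$. If $\eps_0>0$, this operator is positive
definite, hence invertible. The implicit function theorem and elliptic
regularity then give a smooth solution for some $\eps<\eps_0$. So $\eps_0=0$.
\eop

\section{The isomorphism of moduli spaces}

The analytic structures are the usual ones. A \emph{slice} at a point with
trivial stabilizer is a germ of analytic submanifold whose tangent space is
complementary to that of the orbit. The local model of $\WW$ is the zero space of
$(SW)$ in a slice for $U(E)$. The local model of the moduli space of simple
holomorphic pairs is the zero space of $\Phi(\db_A,\ph)=(F_A^{02},\db_A\ph)$ in a
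slice for $GL(E)$. The space $\MM^g_X(E,\lambda)$ is the locus of stable pairs in
the latter moduli space; the proof will show that stable pairs are simple and
that this locus is open.

\bigskip\noindent{\bf Proof of Theorem \ref{main}: }
By Proposition \ref{decouple}, $\WW$ is the analytic space of irreducible
vortices modulo $U(E)$. By Proposition \ref{easy} and Theorem \ref{exist}, the
map $[A,\ph]\mapsto[\db_A,\ph]$ sends it injectively to the moduli space of
simple pairs, and its image consists of all $\lambda$-stable pairs. It remains
to see that this map is a local isomorphism.

Let $x$ be an irreducible vortex and $S$ a slice for $GL(E)$ at $x$. The Lie
algebra of $GL(E)$ is the direct sum of that of $U(E)$ and the space
$\mathcal H$ of Hermitian endomorphisms. Hence $(s,y)\mapsto e^sy$ maps a
neighbourhood of $(0,x)$ in $\mathcal H\times S$ isomorphically onto a slice for
$U(E)$. Since $\Phi$ is equivariant, the vortex equations on this slice are
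\[
\Phi(y)=0,\qquad m(e^sy)=0 .
\]
The derivative of the second equation in $s$ at $(0,x)$ is the operator $L$ of
(\ref{lin}). If $Ls=0$, then $d_As=0$ and $s\ph=0$, so the transformations
$e^{its}$ fix $x$, and $s=0$. Thus $L$ is invertible. By the analytic implicit
function theorem, the second equation cuts out the graph of an analytic map
$s=s(y)$. The projection $(s,y)\mapsto y$ therefore identifies the local model of
$\WW$ with the analytic space $\{y\in S:\Phi(y)=0\}$. This projection induces
our map, because $e^sy$ and $y$ are isomorphic pairs.
\eop

\begin{rem}\label{red}
Under the hypothesis of Theorem \ref{main}, the gauge classes of all solutions
of $(SW)$, reducible or not, correspond bijectively to the isomorphism classes
of pairs $(\EE_0,\ph)\oplus\EE_1\oplus\dots\oplus\EE_n$ of type $E$, where
$n\ge0$, $(\EE_0,\ph)$ is $\lambda$-stable, and $\EE_1,\dots,\EE_n$ are stable
bundles of slope $\lambda$.
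\end{rem}
\pf Given a vortex, let $\EE_0$ be the smallest parallel subbundle containing
$\ph$, and split its orthogonal complement into minimal parallel subbundles. Then
$(\EE_0,\ph)$ is an irreducible vortex. The other summands have $T=0$, so they
are stable of slope $\lambda$ by (\ref{cw}). Injectivity is Proposition
\ref{easy} i).

For surjectivity we must solve $(V_0)$ with $\ph=0$ on a stable bundle $\EE$ of
slope $\lambda$. The proof of Theorem \ref{exist} applies once the bound of
Proposition \ref{c0} is known for $0<\eps\le1$. Integrating the trace of
$(V_\eps)$ gives $\int\Tr h=\int\Tr h^{-1}$. If the bound fails along a sequence
$h_j$, then by (\ref{mean}) it fails for both signs. Where the limit $q$ for the
sign $-$ is non-zero, the least eigenvalue of $h_j$ tends to zero, so the limit
$q$ for the sign $+$ has a kernel there. The sign $+$ thus yields a saturated
subsheaf $0\ne\FF\ne\EE$ with $\delta(\FF)\ge\delta(\EE)=0$, which contradicts
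stability.
\eop

\section*{Bibliography}
\begingroup\parindent0pt\parskip5pt

[BS] Bando, S.; Siu, Y.-T.: {\it Stable sheaves and Einstein-Hermitian metrics},
in: Geometry and analysis on complex manifolds, World Scientific, 39-50 (1994)

[B] Bradlow, S. B.: {\it Special metrics and stability for holomorphic bundles
with global sections}, J. Diff. Geom. 33, 169-214 (1991)

[BG] Bradlow, S. B.; Garc\'{\i}a-Prada, O.: {\it Non-abelian monopoles and
vortices}, arXiv:alg-geom/9602010 (1996)

[D] Donaldson, S. K.: {\it Boundary value problems for Yang-Mills fields},
J. Geom. Phys. 8, 89-122 (1992)

[EG] Evans, L. C.; Gariepy, R. F.: {\it Measure theory and fine properties of
functions}, CRC Press (1992)

[G] Garc\'{\i}a-Prada, O.: {\it Dimensional reduction of stable bundles, vortices
and stable pairs}, Int. J. Math. 5, 1-52 (1994)

[GT] Gilbarg, D.; Trudinger, N. S.: {\it Elliptic partial differential equations
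of second order}, 2nd ed., Springer (1983)

[H] Hitchin, N.: {\it Harmonic spinors}, Adv. Math. 14, 1-55 (1974)

[JW] Jacob, A.; Walpuski, T.: {\it Hermitian Yang-Mills metrics on reflexive
sheaves over asymptotically cylindrical K\"ahler manifolds}, arXiv:1603.07702,
Appendix C (2016)

[K] Kobayashi, S.: {\it Differential geometry of complex vector bundles},
Princeton University Press (1987)

[L] Levi, E. E.: {\it Studii sui punti singolari essenziali delle funzioni
analitiche di due o pi\`u variabili complesse}, Ann. Mat. Pura Appl. 17, 61-87
(1910)

[LT1] L\"ubke, M.; Teleman, A.: {\it The Kobayashi-Hitchin correspondence},
World Scientific (1995)

[LT2] L\"ubke, M.; Teleman, A.: {\it The universal Kobayashi-Hitchin
correspondence on Hermitian manifolds}, Mem. Amer. Math. Soc. 183 (2006),
arXiv:math/0402341

[M] Morgan, J. W.: {\it The Seiberg-Witten equations and applications to the
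topology of smooth four-manifolds}, Princeton University Press (1996)

[OT] Okonek, Ch.; Teleman, A.: {\it The coupled Seiberg-Witten equations,
vortices, and moduli spaces of stable pairs}, Int. J. Math. 6 (1995),
arXiv:alg-geom/9505012

[P] Popovici, D.: {\it A simple proof of a theorem by Uhlenbeck and Yau},
Math. Z. 250 (2005), arXiv:math/0311031

[Sh] Shiffman, B.: {\it Complete characterization of holomorphic chains of
codimension one}, Math. Ann. 274, 233-256 (1986)

[Si] Siciak, J.: {\it Separately analytic functions and envelopes of holomorphy
of some lower dimensional subsets of $\C^n$}, Ann. Polon. Math. 22, 145-171 (1969)

[S] Simpson, C. T.: {\it Constructing variations of Hodge structure using
Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1,
867-918 (1988)

[UY] Uhlenbeck, K.; Yau, S.-T.: {\it On the existence of Hermitian-Yang-Mills
connections in stable vector bundles}, Comm. Pure Appl. Math. 39, S257-S293 (1986)

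[WYY] Wang, M.; Yang, X.; Yau, S.-T.: {\it Existence of twisted
Hermitian-Einstein metrics on unstable vector bundles}, arXiv:2606.15102 (2026)

[W] Witten, E.: {\it Monopoles and four-manifolds}, Math. Res. Lett. 1, 769-796
(1994)

[XYY] Xiong, Z.; Yang, X.; Yau, S.-T.: {\it The prescribed Hermitian-Yang-Mills
flow II}, arXiv:2606.21073 (2026)

\endgroup
\end{document}
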